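# WIMP Meets ALP on a Mass Floor: Coherent Freeze-Out with a Stable ALP

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly interacting massive particle (WIMP) coupled quadratically to a light axion-like particle (ALP) can reach the observed relic density with an annihilation cross section far above the thermal value. The largest known enhancements are $10^3$ without an episode of inflation and $10^6$ with one, and both require the ALP to decay. We show that a phase $\theta$ in the coupling lifts these limits. It gives the WIMP effective mass a floor, $m_\chi\sin\theta$, on which the WIMP freezes out. The required $p$-wave cross section then grows as $\theta^{-3}$, and little energy is needed to restore the mass. If the ALP has a quartic potential and is held by Hubble friction, the mass can be restored at tens of keV. The enhancement then reaches $10^7$–$10^8$, for initial field values within about 2% of the floor. If instead a second, light fermion shares the coupling, the transition becomes a stable crossover. A Planck-suppressed coupling then gives an enhancement above $10^4$ together with ALP dark matter. Neither case involves inflation, entropy release or ALP decay.

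## I. Introduction

WIMPs and ALPs are two standard candidates for dark matter (DM). Ferrante, Perelstein and Yu [1] showed that a feeble coupling $\phi^2\bar\chi\chi/2\Lambda$ ties their histories together. The WIMP bath displaces the ALP, and the displaced ALP makes the WIMP light. In their first-order regime, freeze-out is delayed, and the ratio $r$ of the required cross section to its thermal value reaches $10^3$ before vacuum energy dominates. In their crossover regime, freeze-out is standard, but the ALP acquires roughly the DM abundance (the "ALP miracle"). Ferrante, Luo, Perelstein and Yu [2] extended the analysis into the vacuum-dominated regime and found $r$ up to $10^6$. In both papers, a large $r$ requires an unstable ALP.

In this work we ask whether the enhancement can be larger, and whether it can occur with a stable ALP. The obstacle is energetic. For a real coupling, the bath drives the WIMP mass toward zero, so WIMPs remain about as abundant as photons. Restoring their mass takes an energy density of order $m_\chi T^3$. The ALP must store this energy and release it before nucleosynthesis (BBN).

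A complex coupling avoids this, because the effective mass never vanishes. The WIMP freezes out while it is still light, and only the surviving relic has to be made heavy. This has three consequences:

(i) The $p$-wave enhancement is $r\sim\theta^{-3}$, with no vacuum domination.

(ii) The mass can be restored after neutrino decoupling, which allows $r=10^7$–$10^8$ with a stable ALP.

(iii) With a second light fermion, the enhanced cross section and the ALP miracle occur together.

Changing the DM mass or couplings around or after freeze-out is an established idea [3–8], and field-dependent couplings are known to give large boosts in other models [6]. The closest precedent for (ii) is Ref. [5], where an ultralight scalar rolls after freeze-out to make DM ultraheavy. The closest for (iii) is Ref. [4], where extra fermions delay a transition that changes the DM mass. The attraction of a scalar toward the minimum of a mass function is due to Ref. [9]. What is new here is the floor in the quadratic WIMP–ALP coupling, the two histories it permits, and the resulting reach of coherent freeze-out.

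## II. Dynamics

We give the operator of Ref. [1] a general complex coefficient:

$$
\mathcal L\supset-\Big[m_\chi\Big(1-e^{i\theta}\frac{\phi^2}{2f^2}\Big)\bar\chi_L\chi_R+{\rm h.c.}\Big]-V(\phi),\qquad V=\tfrac12m_\phi^2\phi^2+\tfrac14\lambda\phi^4 . \tag{1}
$$

Here $f^2\equiv m_\chi\Lambda$, and the usual factor $1/2$ is implied for a Majorana fermion. The model of Refs. [1,2] has $\theta=\lambda=0$. As in Ref. [1], we treat $V$ as the full zero-temperature potential and take the initial field to be homogeneous. We write $M_{\rm Pl}=1.22\times10^{19}$ GeV and $\bar M=M_{\rm Pl}/\sqrt{8\pi}$.

The WIMP effective mass is $m_{\rm eff}=\gamma m_\chi$, with

$$
\gamma^2=\sin^2\theta+w^2,\qquad w\equiv\cos\theta-\frac{\phi^2}{2f^2}. \tag{2}
$$

We work at $\theta\ll1$. The mass then has a floor $m_1=\theta m_\chi$ at $w=0$, that is, at $\phi_0=\sqrt2 f$. The field obeys

$$
\ddot\phi+3H\dot\phi+V'(\phi)=\frac{K\,w\,\phi}{f^2},\qquad K=\frac{m_\chi n_s}{\gamma}, \tag{3}
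$$

where $n_s=n_\chi\langle m_{\rm eff}/E\rangle$ is the scalar density. For a relativistic bath with $g_\chi$ states, $K=g_\chi m_\chi^2T^2/24$.

The right-hand side of Eq. (3) pulls the field toward the floor. A WKB estimate (Appendix A) shows that an initial offset $\delta_i=\phi_i-\phi_0$ leaves a residual displacement

$$
\frac{w_{\rm res}}{\theta}\lesssim 2.1\Big(\frac{g_*}{g_\chi}\Big)^{1/4}\Big(\frac{f}{\theta\bar M}\Big)^{1/2}\frac{|\delta_i|}{\phi_0}. \tag{4}
$$

We require $w_{\rm res}\lesssim0.3\,\theta$. The residual then changes $r$ by at most about 12%, and we drop it below.

The WIMP bath disappears at $T\ll m_1$, so something else must keep the field near the floor through freeze-out. Relying on the relic WIMPs alone is dangerous, since a cold gas that controls its own mass tends to clump [10]. We consider two alternatives:

1. **Frozen field.** The scale $f$ is large, the quartic term dominates $V$, and Hubble friction holds the field.
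2. **Crossover.** We set $\lambda=0$, and a light thermal fermion with the same mass factor $\gamma$ holds the field.

## III. Phenomenology

We concentrate on $p$-wave annihilation, since the cosmic microwave background already limits the $s$-wave case [1]. We use the contact scaling of Ref. [1],

$$
\sigma v=\gamma^2\sigma_1v^2,\qquad r\equiv\sigma_1/\sigma_1^{\rm fo},\qquad \sigma_1^{\rm fo}=1.9\times10^{-25}\ {\rm cm^3/s}. \tag{5}
$$

We assume a chirality-conserving operator, such as the axial current of a Majorana WIMP, so that the phase of the mass does not affect annihilation.

Freeze-out occurs on the floor, at $T_f=m_1/z_f$ with $z_f\approx22$–$25$. Requiring the observed relic density gives (Appendix B)

$$
\boxed{\;r=\frac{z_f^2}{69\sqrt{g_*(T_f)}}\;\frac{1}{\theta^{3}\,(1+\tau)}\;} \tag{6}
$$

where $\tau$ measures the extra annihilation caused by the later rise of the mass. Two powers of $\theta$ come from the smaller cross section at freeze-out. The third comes from the subsequent growth of the mass.

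For comparison, consider any history in which the WIMP has its vacuum mass and is in kinetic equilibrium below a temperature $T_R$, with no later entropy release. The same calculation gives a ceiling

$$
r\le r_R=\frac{1}{69\sqrt{g_*(T_R)}}\Big(\frac{m_\chi}{T_R}\Big)^2 . \tag{7}
$$

A transition that reheats the Universe must have $T_R\gtrsim4$ MeV [11], so $r_R\lesssim280\,(m_\chi/{\rm GeV})^2$. The first regime below exceeds this ceiling.

### A. Frozen-field regime

Define $T_t$ by $H(T_t)=H_t$, where $H_t^2\equiv\lambda f^2/5$. Whatever the strength of the WIMP back-reaction, the field cannot leave the floor faster than (Appendix C)

$$
0\le w\le\min\big\{1,\,(T_t/T)^4\big\}. \tag{8}
$$

This limits the late annihilation to

$$
\tau\le\frac{2T_t^2}{\theta\,T_f^2}, \tag{9}
$$

whether or not kinetic equilibrium persists after freeze-out. Since $T_t$ is fixed by $\lambda$, it can be chosen to make $\tau$ small.

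The back-reaction is controlled by

$$
\beta\equiv\frac{m_\chi n_\chi}{f^2H^2}\Big|_{T_t}\simeq\frac{2\ {\rm eV}}{T_t}\,\frac{\bar M^2}{f^2}. \tag{10}
$$

While the mass rises, the WIMP force is less than about $0.1\,\beta\theta^{-3/4}$ times the force from $V$. When this is small, the evolution has a closed form in terms of the lemniscatic sine:

$$
\phi=\phi_0\,\frac{{\rm sl}\,\xi}{\xi},\qquad \xi=5^{1/4}\,\frac{T_t}{T}. \tag{11}
$$

The WIMP reaches its vacuum mass at $\xi\approx2.6$, and later excursions fall off as $\xi^{-2}$. The ALP redshifts as radiation, with

$$
\frac{\rho_\phi}{\rho_{\rm rad}}\to\frac{f^2}{3\bar M^2},\qquad \Delta N_{\rm eff}\simeq2.5\,\frac{f^2}{\bar M^2}. \tag{12}
$$

The ALP therefore never dominates and need not decay. Its bare mass eventually turns it into matter, with $\rho_\phi/\rho_\chi\sim m_\phi/(\beta H_t)$. We take $m_\phi\ll\beta H_t$, so that the WIMP is all of the DM.

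The ALP also mediates an attraction between WIMPs. It amplifies short-wavelength density perturbations by at most $e^N$, where (Appendix D)

$$
N\lesssim\tfrac14\,\beta\,\theta^{-3/4}+3\beta\ln(T_t/T)+\mathcal O(\beta). \tag{13}
$$

Table I gives two benchmarks, A and B, in this regime. Both have $\beta\theta^{-3/4}<1$, $N<1$ up to matter–radiation equality, and $\Delta N_{\rm eff}\simeq0.025$ from the ALP. Both have $m_1>10$ MeV, above the BBN limit on light thermal Majorana relics [12]. By Eq. (4), the initial field must lie within 2% of $\phi_0$ for A and 1.5% for B. The coefficient $1/\Lambda=m_\chi/f^2$ is much smaller than $1/M_{\rm Pl}$ here, but the field range is sub-Planckian.

| | A | B | C |
|---|---|---|---|
| Regime | frozen field | frozen field | crossover |
| $m_\chi$ | 2.5 GeV | 20 GeV | 500 GeV |
| $\theta$ | $5\times10^{-3}$ | $2.5\times10^{-3}$ | 0.03 |
| $f$ | $0.1\,\bar M$ | $0.1\,\bar M$ | $\sqrt{m_\chi M_{\rm Pl}}$ |
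| $T_t$ or $T_c$ | 15 keV | 35 keV | 40 MeV |
| $T_f$ | 0.58 MeV | 2.1 MeV | 0.6 GeV |
| $g_*(T_f)$ | 10.75 | 10.75 | 68 |
| Upper bound on $\tau$ | 0.27 | 0.22 | 1.0 |
| **Enhancement $r$** | $(1.3$–$1.7)\times10^7$ | $(1.3$–$1.6)\times10^8$ | $(2$–$4)\times10^4$ |
| Ceiling $r_R$ at 4 MeV | $1.7\times10^3$ | $1.1\times10^5$ | not relevant |
| Largest $\sigma_1m_\chi^2$ | 1.7 | $1.1\times10^3$ | 170 |

*Table I. Benchmarks for $g_\chi=2$, evaluated from the formulas in the text. The ranges of $r$ correspond to $\tau$ between its upper bound and zero.*

Partial-wave unitarity [13] requires $\sigma_1m_\chi^2\le12\pi/v^3$, so the largest allowed $r$ depends on the velocity at which this is imposed.

- Benchmark A satisfies the bound for all $v\le2$. Under that criterion, Eq. (7) allows at most $r\approx3\times10^5$ at any mass.
- Benchmark B satisfies it for $v\le0.3$, a typical freeze-out velocity. Under that criterion, Eq. (7) allows at most $r\approx5\times10^6$, in line with the six orders of magnitude reported in Ref. [2].

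Under either criterion, the floor exceeds the best value allowed by Eq. (7) by a factor of at least 25. At fixed WIMP mass, the gain is three to four orders of magnitude.

### B. Crossover regime

The frozen-field regime needs a large $f$ and a restricted initial condition. Both requirements disappear if a light fermion $\psi$, with $g_\psi$ states, has mass $\gamma m_\psi$. We assume that $\psi$ stays in equilibrium, is relativistic at the transition, and annihilates or decays before BBN. We also assume that the WIMP remains in kinetic equilibrium until the transition.

The new bath adds $A\equiv g_\psi m_\psi^2T^2/24$ to $K$ in Eq. (3). Define $T_c$ by $A(T_c)=m_\phi^2f^2$. For $m_\phi\gg H(T_c)$, the field follows the minimum of its potential, where

$$
w\Big(A+\frac{m_\chi n_s}{\gamma}\Big)=m_\phi^2f^2\quad\Longrightarrow\quad w\le w_0\equiv\frac{T_c^2}{T^2}. \tag{14}
$$

After freeze-out $w\simeq w_0$. The WIMP mass therefore rises smoothly and reaches $m_\chi$ at $T_c$. With $q\equiv T_c^2/(\theta T_f^2)$, the late annihilation obeys

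$$
\tau\le q\,\big[1+2\ln(T_f/T_c)\big]. \tag{15}
$$

Appendix D shows that the transition is continuous, and that the homogeneous state is linearly stable, provided

$$
\sqrt2\,z_f\,q^2<1,\qquad 21\,\frac{g_*}{g_\psi}\,\frac{m_\chi^2}{m_\psi^2}\,(1+\tau)\,Y_\infty<1 . \tag{16}
$$

Here $Y_\infty$ is the final WIMP yield.

Near $T_c$, the ALP potential is that of the crossover regime of Ref. [1], with $(m_\chi,\Lambda)$ replaced by $(m_\psi,f^2/m_\psi)$. For a Dirac fermion, Ref. [1] finds

$$
\Omega_\phi\approx0.3\Big(\frac{m_\chi}{10\ {\rm GeV}}\Big)^{3/2}\Big(\frac{\Lambda}{0.1M_{\rm Pl}}\Big)^{1/2}\Big(\frac{106.75}{g_*}\Big)^{1/2};
$$

see also Ref. [14]. Making the replacement and setting $g_*\approx14$ gives the estimate

$$
\Omega_\phi\sim0.2\,\Big(\frac{m_\psi}{10\ {\rm MeV}}\Big)\Big(\frac{f}{10^{12}\ {\rm GeV}}\Big). \tag{17}
$$

Benchmark C has $\Lambda=M_{\rm Pl}$ and a Dirac $\psi$ with $m_\psi=16$ MeV, which gives $m_\phi\approx3\ \mu$eV and $q\approx0.15$. The left-hand sides of Eq. (16) are 0.83 and 0.6. Eq. (4) gives $w_{\rm res}/\theta\lesssim10^{-2}$ even for an order-one initial offset. The ALP potential energy stays below 1% of the radiation density.

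The enhancement is at least $2\times10^4$, twenty times the non-inflating limit of Ref. [1]. The ALP is stable, with $\Omega_\phi\sim0.03$. Raising $f$ by a factor of a few makes the WIMP and ALP abundances comparable.

## IV. Conclusions

The limits on coherent freeze-out found in Refs. [1,2] arise because a real coupling lets the WIMP mass vanish. With a phase, the WIMP freezes out on a mass floor, and the ALP has to supply energy only to the relic population. In the frozen-field regime this gives $r=10^7$–$10^8$ without inflation or ALP decay. In the crossover regime it gives $r>10^4$ at Planck-suppressed coupling, together with ALP dark matter.

These results have the following limitations.

- **Tuning.** The zero-temperature potential is tuned. Its height in our benchmarks is $10^{-25}$–$10^{-18}$ in units of $m_\chi^4$, compared with about $10^{-9}$ at the limit of Ref. [1]. The frozen-field regime also restricts the initial field value.
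- **Mediator.** Like Ref. [1], we parametrize annihilation without specifying the mediator. Benchmarks B and C satisfy unitarity at the velocities that occur in their histories, but a weakly coupled contact interaction could not generate them.
- **Experimental limits.** Benchmark A has $\sigma v\sim3\times10^{-24}\ {\rm cm^3/s}$ at halo velocities, so its final states would have to be neutrinos or dark particles. We have not analyzed laboratory or halo limits, and they may exclude specific realizations, particularly of B.
- **Small-scale structure.** The quartic condensate eventually fragments [15,16]. It continues to redshift as radiation, and by then its effect on the WIMP mass is below about $10^{-4}$. We have not computed the imprint on small-scale structure.

## Appendix A: Approach to the Floor

Let $\delta=\phi-\phi_0$, so that $w\simeq-2\delta/\phi_0$. At early times $V'$ is negligible, and Eq. (3) linearizes to

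$$
\ddot\delta+3H\dot\delta+\omega^2\delta=0,\qquad \omega^2=2K/f^2 .
$$

The WIMP mass is stationary on the floor, so this equation holds whether or not the WIMP is in chemical equilibrium. In radiation domination, $u=a\delta$ obeys $u''+a^2\omega^2u=0$, where primes denote conformal-time derivatives.

While the WIMP is relativistic, $\omega=m_\chi T\sqrt{g_\chi/12}/f$ and $a\omega$ is constant. We assume that reheating occurs while $\omega<H$. The regular solution is

$$
\delta=\delta_i\,\frac{\sin(\omega/H)}{\omega/H}.
$$

Once $\omega\gg H$, the amplitude $\hat\delta$ obeys the adiabatic conservation law

$$
J\equiv\frac{\omega\hat\delta^2}{s}=\frac{\delta_i^2H^2}{\omega s}=\frac{\delta_i^2\,f}{4\bar M^2m_\chi}\sqrt{\frac{12}{g_\chi}}. \tag{A1}
$$

Here $s$ is the entropy density, and we used $H^2/s=T/4\bar M^2$.

For $z\equiv m_1/T\gg1$, the frequency falls as $e^{-z/2}$. The evolution stays adiabatic until $\omega\approx zH$, an epoch that we label 1. Afterwards $a\omega$ keeps decreasing, so $u'^2+a^2\omega^2u^2$ cannot grow. Hence $|u'|\le a_1^2\omega_1\hat\delta_1$.

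Since $a'=a^2H$ is constant, integration gives $|\delta|\lesssim\omega_1\hat\delta_1/H_1$ at all later times. Using $s/H=1.32\sqrt{g_*}\,\bar MT$ and $z_1T_1=\theta m_\chi$, we find

$$
\delta_{\rm res}^2\lesssim z_1J\,\frac{s_1}{H_1}=1.15\sqrt{\frac{g_*}{g_\chi}}\;\frac{\theta f}{\bar M}\,\delta_i^2 .
$$

This is Eq. (4). At epoch 1 the amplitude is $w_{\rm res}/z_1\ll\theta/\sqrt{z_1}$. The right-hand side is the width of the thermal well, so the linearization is consistent.

## Appendix B: WIMP Relic Abundance

The yield $Y=n_\chi/s$ obeys

$$
\frac{dY}{dT}=C\,\langle\sigma v\rangle\,(Y^2-Y_{\rm eq}^2),\qquad C=\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}.
$$

The mean squared relative velocity is $2\langle p^2\rangle/m_{\rm eff}^2$. Eq. (5) therefore gives

$$
\langle\sigma v\rangle=\frac{6\sigma_1T}{m_\chi}\,P,\qquad P\equiv\frac{\langle p^2\rangle}{3m_\chi T}. \tag{B1}
$$

In kinetic equilibrium, $P=\gamma$.

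On the floor, this is the standard freeze-out problem for a particle of mass $m_1$. We use the usual analytic solution [17], which neglects inverse processes below $T_f$ and is accurate to several percent. Holding $g_*$ fixed at $g_*(T_f)$,

$$
\frac1{Y_\infty}=\frac{6C\sigma_1}{m_\chi}\int_0^{T_f}P\,T\,dT=\frac{3C\sigma_1\theta^3m_\chi}{z_f^2}\,(1+\tau), \tag{B2}
$$

where

$$
\tau\equiv\frac{2}{\theta T_f^2}\int_0^{T_f}(P-\theta)\,T\,dT .
$$

The decrease of $g_*$ at later times only reduces the late annihilation. The freeze-out point satisfies

$$
z_f-\tfrac12\ln z_f=\ln\frac{0.58\,g_\chi}{g_*(1+\tau)Y_\infty}.
$$

The observed density corresponds to $m_\chi Y_\infty=4.37\times10^{-10}$ GeV, and $\sigma_1^{\rm fo}=1.63\times10^{-8}\ {\rm GeV^{-2}}$. Inserting these values in Eq. (B2) gives Eq. (6). Setting $P=1$ below $T_R$ instead gives $1/Y_\infty\ge3C\sigma_1T_R^2/m_\chi$, which is Eq. (7).

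To bound $\tau$, let $\Gamma_{\rm el}$ be the momentum relaxation rate. Redshift and elastic scattering give

$$
\dot P=-HP-2\Gamma_{\rm el}\,(P-\gamma).
$$

Thus $P$ never exceeds the largest value that $\gamma$ has taken since freeze-out. Also $\gamma\le\theta+|w|$. Any bound on $|w|$ that is nondecreasing in time therefore bounds $P-\theta$.

In the frozen-field regime, Eq. (8) gives

$$
\int_0^{T_f}(P-\theta)\,T\,dT\le\frac{T_t^2}{2}+\int_{T_t}^{\infty}\frac{T_t^4}{T^3}\,dT=T_t^2,
$$

which yields Eq. (9). In the crossover regime, Eq. (14) bounds the same integral by $T_c^2[\tfrac12+\ln(T_f/T_c)]$, which yields Eq. (15).

## Appendix C: Evolution of the Frozen Field

Consider the energy $\mathcal E=\dot\phi^2/2+V+U$, where $U\ge0$ is the WIMP contribution measured from the floor. Before freeze-out, $U=\omega^2\delta^2/2$ with $\omega$ decreasing. Afterwards, $U=n_\chi(m_{\rm eff}-m_1)$ with $n_\chi$ decreasing. In both stages,

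$$
\dot{\mathcal E}=-3H\dot\phi^2+\partial_tU\le0 .
$$

A field that starts at rest on the floor thus keeps $V(\phi)\le V(\phi_0)$. This implies $0\le w\le1$.

For $0\le\phi\le\phi_0$, the right-hand side of Eq. (3) is nonnegative, so

$$
\frac{d}{dt}(a^3\dot\phi)\ge-a^3\lambda\phi_0^3 .
$$

Integrating twice with $a\propto t^{1/2}$ gives $\phi_0-\phi\le\lambda\phi_0^3t^2/5$. Therefore

$$
w\le\frac{2(\phi_0-\phi)}{\phi_0}\le\frac{\lambda\phi_0^2}{10H^2}=\frac{H_t^2}{H^2},
$$

which is Eq. (8).

Let $y=T_t/T$. During the initial roll $w\simeq y^4$, and the ratio of the WIMP force to $V'$ is

$$
\frac{\beta}{10}\,\frac{y}{\sqrt{\theta^2+y^8}}\le0.076\,\beta\,\theta^{-3/4}.
$$

For $y\gg1$, the cycle-averaged ratio is of order $\beta/y$.

Neglecting the WIMP force, $\Phi=a\phi$ obeys $\Phi''+\lambda\Phi^3=0$, with $\Phi(0)=0$ and $\Phi'(0)=a'\phi_0$. This equation has a well-known elliptic solution [15]. Using ${\rm sl}''=-2\,{\rm sl}^3$ and ${\rm sl}'(0)=1$ gives Eq. (11), with $\xi^4=\lambda\phi_0^2/2H^2$.

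The conserved energy of $\Phi$ is $a'^2\phi_0^2/2$, and it equals $a^4\rho_\phi$ for $\xi\gg1$. Dividing by $a^4\rho_{\rm rad}=3\bar M^2a'^2$ gives the first part of Eq. (12). The second follows because $\rho_{\rm rad}$ is 7.45 times the density of one neutrino species.

## Appendix D: Growth of Inhomogeneities

### 1. Frozen-field regime

Consider a WIMP density contrast $\Delta$ on a scale shorter than both the horizon and the ALP Compton wavelength. The scalar force is unscreened on these scales. The quasistatic response of the field is

$$
\delta\phi=-\frac{a^2}{k^2}\,n_\chi\,(\partial_\phi m_{\rm eff})\,\Delta .
$$

We omit pressure and drag, which oppose growth. The continuity and Euler equations then give

$$
\frac{d}{dt}\big(a^2m_{\rm eff}\dot\Delta\big)=a^2n_\chi(\partial_\phi m_{\rm eff})^2\Delta .
$$

The growth rate $\nu=\dot\Delta/\Delta$ satisfies $d(a^2m_{\rm eff}\nu)/dt\le a^2n_\chi(\partial_\phi m_{\rm eff})^2$. Integrating twice, with $dt=y\,dy/H_t$, gives

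$$
N\le2\beta\int_0^y\frac{dy'}{y'\gamma}\int_0^{y'}\frac{\phi^2}{\phi_0^2}\,\frac{w^2}{\gamma^2}\,dy'' . \tag{D1}
$$

For $y\lesssim1$, put $w=y^4$ and $y=\theta^{1/4}b$. The inner integral is at most $\theta^{1/4}b^9/9$ for $b<1$, and at most $\theta^{1/4}(b-8/9)$ for $b>1$. This stage contributes at most

$$
2\beta\,\theta^{-3/4}\Big(\frac1{81}+\frac19\Big)<\frac14\,\beta\,\theta^{-3/4}.
$$

For $y\gg1$, we have $\gamma\simeq1$ and $\phi^2/\phi_0^2\le\min\{1,\xi^{-2}\}$. The inner integral is then below $2/5^{1/4}$, and this stage contributes less than $3\beta\ln y$. The region $y\sim1$ adds $\mathcal O(\beta)$. The sum is Eq. (13).

### 2. Crossover regime

On scales much shorter than the horizon, the fields and fermions are in contact with a bath at fixed $T$. Their free energy is conserved by the field and Vlasov equations and decreased by collisions. A positive second variation therefore excludes growing modes.

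Let $N_p$ be the WIMP distribution, with a uniform chemical potential that vanishes before freeze-out. Let $\int_p$ denote the phase-space integral, including spin. In the broken phase, $V$ is linear in $w$, and the $\psi$ bath contributes $Aw^2/2$. Apart from the positive kinetic and gradient terms of $\phi$, the second variation is

$$
\frac{\delta w^2}{2}\Big[A+\int_pN_p\,\partial_w^2E\Big]+\delta w\int_p\delta N_p\,\partial_wE+\frac T2\int_p\frac{\delta N_p^2}{N_p(1-N_p)} .
$$

Here $E^2=p^2+m_\chi^2(\theta^2+w^2)$. It follows that $\partial_w^2E\ge0$ and $(\partial_wE)^2\le m_\chi^2(w/\gamma)^2\,m_{\rm eff}/E$.

Minimizing over all $\delta N_p$ leaves at least $A(1-S)\,\delta w^2/2$, where

$$
S=\frac{m_\chi^2\,n_s}{A\,T}\,\frac{w^2}{\gamma^2}. \tag{D2}
$$

It suffices to show that $S<1$ at all temperatures above $T_c$.

**For $T\ge T_f/\sqrt2$,** use Eq. (14) to eliminate $n_s$:

$$
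S=\frac{m_\chi}{T}\,\frac{w\,(w_0-w)}{\gamma}\le\frac{m_\chi}{T}\,\frac{w_0^2}{4\theta}\le\sqrt2\,z_f\,q^2 .
$$

The last step uses $m_\chi/T\le\sqrt2\,z_f/\theta$ and $w_0\le2q\theta$.

**For $T\le T_f/\sqrt2$,** integrate the Boltzmann equation from $T_f$ with $P\ge\theta$. This gives

$$
Y\le\frac{(1+\tau)Y_\infty}{1-T^2/T_f^2}\le2(1+\tau)Y_\infty .
$$

Since $n_s\le sY$ and $w\le\gamma$,

$$
S\le\frac{48\pi^2}{45}\,\frac{g_*}{g_\psi}\,\frac{m_\chi^2}{m_\psi^2}\,Y .
$$

These two bounds give Eq. (16). Under these conditions, every stationary point with $w>0$ in the broken phase is a strict minimum. The minimum therefore moves continuously to $\phi=0$, without a first-order jump.

In benchmark C, the finite mass of $\psi$ lowers its contribution to the curvature by about 25% at $T_c$. By then $g_*$ has fallen from about 65 to 14, so $S$ remains well below one.

## References

[1] S. Ferrante, M. Perelstein and B. Yu, "WIMP Meets ALP: Coherent Freeze-Out of Dark Matter," arXiv:2511.16731.

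[2] S. Ferrante, L. Luo, M. Perelstein and B. Yu, "Dark Matter Coherent Freeze-Out Mechanism: A Comprehensive Analysis," arXiv:2610.36049.

[3] L. Hui and E. D. Stewart, arXiv:hep-ph/9812345.

[4] T. Cohen, D. E. Morrissey and A. Pierce, arXiv:0808.3994.

[5] H. Davoudiasl and G. Mohlabeng, arXiv:1912.05572.

[6] K. K. Boddy, S. M. Carroll and M. Trodden, arXiv:1208.4376.

[7] L. Heurtier and H. Partouche, arXiv:1912.02828.

[8] P. Huang, A. D. Medina, C. E. M. Wagner and K. Zhang, arXiv:2611.08680.

[9] T. Damour and A. M. Polyakov, arXiv:hep-th/9401069.

[10] N. Afshordi, M. Zaldarriaga and K. Kohri, arXiv:astro-ph/0506663.

[11] P. F. de Salas et al., arXiv:1511.00672.

[12] N. Sabti, J. Alvey, M. Escudero, M. Fairbairn and D. Blas, arXiv:1910.01649.

[13] K. Griest and M. Kamionkowski, Phys. Rev. Lett. **64**, 615 (1990).

[14] S. Ramazanov, E. Babichev, D. Gorbunov and A. Vikman, arXiv:2104.13722.

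[15] P. B. Greene, L. Kofman, A. Linde and A. A. Starobinsky, arXiv:hep-ph/9705347.

[16] K. D. Lozanov and M. A. Amin, arXiv:1608.01213.

[17] E. W. Kolb and M. S. Turner, *The Early Universe* (Addison-Wesley, 1990), Sec. 5.2.
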